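\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\rH}{\widetilde H}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\rad}{rad}

\title{CAT(0) groups whose boundary is a join}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the visual boundary of a CAT(0) group is homeomorphic to the join of a Cantor set with an arbitrary compactum, then a minimal invariant subspace splits accordingly as a product. The Cantor set can be replaced by a Menger curve, a Sierpinski carpet and many other spaces, under a condition on the other factor. All finite joins of Cantor sets, and their suspensions, are Tits rigid.
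\end{abstract}

\maketitle

\section{Introduction}

Let a group $G$ act geometrically on a proper CAT(0) space $X$. If $X$ is a product of two unbounded spaces, then its visual boundary $\bd X$ is a join. This paper is about the converse. The converse can fail, since the boundary of $\mathbb H^2$ is the join of two $0$--spheres. It is known to hold, after passing to a minimal subspace, when the join is a metric one for the Tits metric (see \cite{Ricks}). The difficulty is that the topology of $\bd X$ says nothing directly about angles.

Ruane \cite{Ruane} proved that if $\bd X$ is the suspension of a Cantor set, then an invariant convex subset of $X$ splits as $Y\times\R$, with $\bd Y$ a Cantor set. Chao \cite{Chao} treated the join of two Cantor sets when $G$ contains $\mathbb Z^2$. Chao and Swenson \cite{CS} removed that assumption and also treated the suspension of this join. They proposed the joins of more Cantor sets, and their suspensions, as the next cases. These proofs work with explicit arcs and circles in a boundary of dimension at most two.

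Our main result allows any compactum as the complement of the Cantor factor, and it also allows connected factors. The terms in (b) are explained in Definition~\ref{essential}. Menger curves, Sierpinski carpets and their higher dimensional analogues are locally essential. Joins of locally essential spaces have no universal points, and the suspension of such a join has two.

\medskip
\noindent{\bf Theorem \ref{main}.} {\sl Suppose $G$ acts geometrically on a CAT(0) space $X$ and $\bd X=A*B$, where $A$ is a nonempty compactum. Assume that either
\begin{enumerate}
\item[(a)] $B$ is a Cantor set, or
\item[(b)] $B$ is locally essential and $A$ has only finitely many universal points.
\end{enumerate}
Then a closed, convex, $G$--invariant subset of $X$ splits as $X_1\times X_2$, where $\bd X_1=A$ and $\bd X_2$ is homeomorphic to $B$. The Tits boundary of $X$ is the spherical join of those of $X_1$ and $X_2$. If $X$ is geodesically complete, then $X=X_1\times X_2$.}
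\medskip

The splitting theorems of Ruane and of Chao and Swenson are the cases of (a) in which $A$ is two points, a Cantor set, or the suspension of a Cantor set. For the group we obtain the following.

\medskip
\noindent{\bf Theorem \ref{group}.} {\sl Suppose $G$ acts geometrically on a CAT(0) space whose boundary is the join of $m\ge1$ Cantor sets with a compactum $A$, possibly empty. Then a subgroup of finite index in $G$ acts geometrically on $X_0\times T_1\times\dots\times T_m$, where the $T_j$ are locally finite trees and $X_0$ is a CAT(0) space with boundary $A$. Moreover, a subgroup of $G$ acts geometrically on $X_0$.}
\medskip

In particular, the joins proposed by Chao and Swenson are all Tits rigid (Corollary~\ref{tits}).

The proof of Theorem~\ref{main} has three parts. First we recover the join structure from the supports of cohomology classes. This shows that the structure is virtually invariant, and it locates $B$ in one irreducible factor $X_2$ of $X$. Next we show that if there is an equivariant Borel map $B\to\bd X_2$, then $A\cap\bd X_2$ has radius at most $\pi/2$. By a theorem of Ricks \cite{Ricks}, this set must then be empty. Finally we construct the Borel map. In case (b) the topology supplies it. In case (a) it does not, and we find the map by following broken geodesics in $X_2$.

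The statement one would most like is that every join, other than a cohomology sphere, forces a splitting. We do not prove this. In particular we do not know whether the condition on $A$ can be dropped from (b). It is used only to construct the Borel map, and the simplest case left open is the join of a circle with a Menger curve.

\section{CAT(0) preliminaries}

All CAT(0) spaces here are proper. A geometric action is one that is isometric, properly discontinuous and cocompact. We write $N_R(x)$ for the open ball in $X$ and $\overline X=X\cup\bd X$. Topological terms applied to $\bd X$ refer to the cone topology. Metric terms refer to the angle metric $\angle$, which is the Tits metric truncated at $\pi$. The \emph{radius} of a nonempty set $S\subset\bd X$ is $\rad S=\min_{\xi\in\bd X}\sup_{s\in S}\angle(\xi,s)$.

We use the following standard facts freely; see \cite[II.8, II.9]{BH}.
\begin{enumerate}
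\item The function $\angle$ is lower semicontinuous. The space $(\bd X,\angle)$ is complete and CAT(1), and its geodesics are continuous paths in $\bd X$.
\item Let $h_\xi$ be the Busemann function of $\xi\in\bd X$ that vanishes at a base point $x$. It is convex and depends continuously on $\xi$. If $\gamma$ is a ray ending at $\eta$, then $h_\xi(\gamma(t))/t\to-\cos\angle(\xi,\eta)$.
\item The boundary of a product is the join of the boundaries, both topologically and metrically.
\end{enumerate}

\begin{thm}\label{structure}
Suppose $G$ acts geometrically on $X$.
\begin{enumerate}
\item $\bd X$ has finite covering dimension \cite{Swenson}, and $(\bd X,\angle)$ has finite geometric dimension \cite{Kleiner}.
\item There is a minimal nonempty closed, convex, $G$--invariant subset $X'$. It satisfies $\bd X'=\bd X$, and no smaller closed convex set has this boundary. If $X$ is geodesically complete, then $X'=X$. The space $X'$ is canonically the product of a Euclidean space $\R^e$ with finitely many irreducible non-Euclidean factors, and isometries permute these factors \cite[Proposition 1.5, Theorem 1.9]{CM1}.
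\item Every point of $\bd X$ with finite $G$--orbit lies in $\bd\R^e$ \cite[Theorem M]{CM2}.
\end{enumerate}
\end{thm}

\begin{thm}[Ricks \cite{Ricks}]\label{ricks}
Let $Y$ be an irreducible CAT(0) space with finite dimensional Tits boundary. Suppose a group acts on $Y$ by isometries, with no proper nonempty invariant closed convex subset and no fixed point in $\bd Y$. Then every nonempty invariant subset of $\bd Y$ has radius greater than $\pi/2$.
\end{thm}

By Theorem~\ref{structure}, this applies to each non-Euclidean irreducible factor of $X'$, under any subgroup of finite index in $G$ that preserves the factors.

\begin{thm}[{Balser--Lytchak \cite[Proposition 1.2]{BL}}]\label{center}
In a finite dimensional complete CAT(1) space, a nonempty closed convex set of diameter at most $\pi/2$ has radius less than $\pi/2$. It therefore has a unique circumcenter.
\end{thm}

The next lemma is the $\pi$--convergence theorem of Papasoglu and Swenson \cite{PS}. We include a proof because we need it for actions that are not discrete.

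\begin{lemma}\label{pi}
Let $g_i$ be isometries of $X$ with $g_ix\to p\in\bd X$ and $g_i^{-1}x\to n\in\bd X$. If $z_i\to z$ and $g_iz_i\to z'$ in $\bd X$, then $\angle(n,z)+\angle(p,z')\le\pi$.
\end{lemma}

\begin{proof}
Let $f_i\colon[0,t_i]\to\R$ be the restriction of $h_{z_i}$ to the geodesic from $x$ to $g_i^{-1}x$. For fixed $t$ and large $i$, convexity gives $f_i(t)-f_i(0)\le f_i(t_i)-f_i(t_i-t)$. In the limit this reads $h_z(\gamma_n(t))\le-h_{z'}(\gamma_p(t))$, where $\gamma_n,\gamma_p$ are the rays from $x$ to $n$ and $p$. Divide by $t$ and let $t\to\infty$ to get $-\cos\angle(n,z)\le\cos\angle(p,z')$.
\end{proof}

Fix any field $\F$ of coefficients. We write $\rH^*$ for reduced \v Cech cohomology and $H_c^*$ for sheaf cohomology with compact supports. We use the K\"unneth formula for $H_c^*$, and the additivity of the cohomological dimension $\dim_\F$ on products of locally compact spaces \cite[II.15, II.16]{Bredon}. A \emph{compactum} is a compact metrizable space.

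\begin{thm}[Dranishnikov \cite{Dranishnikov}]\label{nonzero}
If $G$ acts geometrically on $X$, then $\dim_\F\bd X$ is the largest $k$ with $H^k(\bd X)\ne0$. In particular, $\rH^*(\bd X)\neq0$ if $\bd X$ contains an arc.
\end{thm}

\begin{defn}\label{essential}
Let $L$ be a nonempty compactum. A nonempty closed subset $S$ is \emph{essential} if the restriction $\rH^*(L)\to\rH^*(S)$ is nonzero. A point of $L$ is \emph{universal} if it lies in every essential subset. We call $L$ \emph{locally essential} if, for every nonempty open $U\subset L$, some class in $\rH^*(L)$ vanishes on $L\setminus U$ and is nonzero on a compact subset of $U$.
\end{defn}

Every point of a sphere is universal. A locally essential space has no isolated points and no universal points.

\begin{example}
Suppose $\dim L=k$ and every nonempty open $U\subset L$ contains a $k$--sphere $S$. A class of degree $k$ on $S\sqcup(L\setminus U)$ extends to $L$, so $L$ is locally essential. This covers the Cantor set, the Sierpinski carpet and all the Menger compacta.

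The boundary $L$ of a non-elementary rank one CAT(0) group is also locally essential, as soon as some class $u$ is nonzero on a proper closed subset $S$. Indeed, there is a rank one element with attracting point in $U$ and repelling point outside $S$ \cite{Hamenstadt}. The class $u$ vanishes near the repelling point, so its image under a high power of this element is as required.
\end{example}

\section{Geometric results}

In this section $G$ acts geometrically on $X$. We replace $X$ by the subspace $X'$ of Theorem~\ref{structure} and put $Z=\bd X$. The idea of the first lemma comes from the proof of almost geodesic completeness by Geoghegan and Ontaneda \cite{GO}.

\begin{lemma}\label{rays}
Given $u\in\rH^*(Z)$ and $x\in X$, there is $R>0$ with the following property. If $S\subset Z$ is closed, $u|_S\ne0$ and $y\in X$, then some ray from $y$ to a point of $S$ meets $N_R(x)$.
\end{lemma}

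\begin{proof}
By continuity of \v Cech cohomology, $u$ extends to the compact set $\overline X\setminus N_R(x)$ for some $R$. If all rays from $y$ to $S$ miss $N_R(x)$, then they contract $S$ to $y$ inside this set, and so $u|_S=0$.
\end{proof}

It is convenient to turn joins into products. Let $CL=(L\times[0,\infty))/(L\times\{0\})$ be the open cone on a compactum $L$. We denote its vertex by $o$, identify $L$ with $L\times\{1\}$, and put $C\varnothing=\{o\}$. Then $C(L*L')=CL\times CL'$ and $H_c^{k+1}(CL)=\rH^k(L)$.

For an open subset $V$ of a cone $E$, let $J(V)$ be the image of $H_c^*(V)$ in $H_c^*(E)$. For $y,z\in E$ write $y\preceq z$ if
\[
\text{for every open } V\ni y \text{ there is an open } U\ni z \text{ with } J(U)\subset J(V).
\]
This is a preorder, and homeomorphisms of $E$ preserve it. We call $y$ and $z$ \emph{equivalent} if $y\preceq z\preceq y$.

If $V$ is a neighborhood of $o$, then $J(V)=H_c^*(CL)$. If $V=U\times(s,t)$ with $U$ open in $L$ and $0<s<t$, then $J(V)$ consists of the classes in $\rH^*(L)$ that vanish on $L\setminus U$. It follows that $o\preceq z$ for all $z$, and that the points of each open ray of the cone are equivalent. It also follows that $\{z: z\preceq o\}$ is the cone on the set of universal points of $L$.

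From now on assume that $Z=A*B$, with $A$ nonempty and $B$ locally essential. By Theorem~\ref{nonzero} we have $\rH^*(Z)\ne0$, and hence $\rH^*(A)\ne0$. Let $\lambda\colon CZ\setminus CA\to B$ be the projection given by the join.

\begin{lemma}\label{order}
For any join decomposition $CZ=CL_1\times\dots\times CL_k$, the preorder on $CZ$ is the product of the preorders on the factors. For $b\in B$ and $z\in CZ$, we have $b\preceq z$ if and only if $z\notin CA$ and $\lambda(z)=b$.
\end{lemma}

\begin{proof}
We first show that $J(V)\ne0$ for every nonempty open $V\subset CZ$. Let $U\subset Z$ be open, let $p\in U$, and choose $g_i\in G$ with $g_ix\to p$. Take $u\ne0$ in $\rH^*(Z)$. Suppose $u$ is nonzero on $g_i^{-1}(Z\setminus U)$ for infinitely many $i$. Lemma~\ref{rays} with $y=g_i^{-1}x$ gives points $z_i\notin U$ such that the ray from $x$ to $z_i$ meets $N_R(g_ix)$. Then $z_i\to p$, which is impossible. So some translate of $u$ vanishes on $Z\setminus U$, as required.

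The K\"unneth formula gives $J(V_1\times\dots\times V_k)=J(V_1)\otimes\dots\otimes J(V_k)$. One nonzero tensor product of subspaces lies in another exactly when this holds in each factor. This proves the first claim.

For the second claim it now suffices to work in $CB$. Let $b\ne b'$ in $B$, and choose a neighborhood $V$ of $b$ in $B$ whose closure misses $b'$. If $U$ is an open neighborhood of $b'$, some class vanishes outside $U\setminus\overline V$ and is nonzero on a compact subset of $U\setminus\overline V$. This class vanishes on $B\setminus U$ but not on $B\setminus V$. Hence $b\not\preceq b'$. As $o\preceq b'$, we also have $b\not\preceq o$.
\end{proof}

The next lemma compares different product decompositions of the preorder. It is in the spirit of Hashimoto's refinement theorem for posets \cite{Hashimoto}.

\begin{lemma}\label{locate}
There is a subgroup $G_0$ of finite index in $G$ that preserves $A$ and each factor of $X$, and that acts on $B$ so that $\lambda$ is equivariant. There is also an irreducible non-Euclidean factor $X_2$ of $X$, with complementary factor $X_1$, such that the following holds. In $CZ=C\bd X_1\times C\bd X_2$, every $b\in B$ is equivalent to its projection to $C\bd X_2$.
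\end{lemma}

\begin{proof}
Call $z\in CZ$ an \emph{atom} if $z\not\preceq o$ and every $y\preceq z$ satisfies $y\preceq o$ or $z\preceq y$. Form a graph on the atoms by joining two of them when they have no common upper bound. Given any join decomposition, every atom is equivalent to a point of exactly one factor, and atoms from different factors have a common upper bound. So each component of the graph belongs to a single factor. By Lemma~\ref{order}, the points equivalent to points of $B$ form a component $\mathcal B$, and it is the only component belonging to the factor $CB$.

We claim that $\mathcal B$ has finite $G$--orbit. Suppose the components $\mathcal B_j=g_j\mathcal B$ are distinct for $1\le j\le k$. In the decomposition $CZ=C(g_jA)\times C(g_jB)$, every $\mathcal B_i$ with $i\ne j$ belongs to the first factor. Changing the second coordinate of a point therefore does not change which atoms of $\mathcal B_i$ lie below it. By making these second coordinates nonzero one after another, we find a point $z$ that lies above an atom of every $\mathcal B_j$.

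Let $\psi^j_s$ multiply the coordinate in $C(g_jB)$ by $s$, and define
\[
f\colon[0,1]^k\to CZ,\qquad f(s)=\psi^1_{s_1}\circ\dots\circ\psi^k_{s_k}(z).
\]
Then $f(s)$ lies above an atom of $\mathcal B_j$ if and only if $s_j>0$. So opposite faces of the cube have disjoint images. In a space of dimension less than $k$, any $k$ pairs of disjoint closed sets have separators with empty intersection. The $k$ pairs of opposite faces of the cube do not \cite[III.4, IV.1]{HW}. Hence $k\le\dim CZ<\infty$, and the claim follows.

Let $G_0$ be the subgroup that preserves $\mathcal B$ and each factor of $X$. By Lemma~\ref{order} it preserves $A$, and $g\cdot b=\lambda(gb)$ defines an action on $B$ by homeomorphisms for which $\lambda$ is equivariant.

Finally, the canonical splitting of $X$ gives a join decomposition of $Z$. The Euclidean factor contributes no atoms, since every point of a sphere is universal. So $\mathcal B$ belongs to one of the other factors, which we call $X_2$.
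\end{proof}

Put $Z_i=\bd X_i$ and $A'=A\cap Z_2$. By Lemmas \ref{order} and \ref{locate}, the projection $CZ\to CZ_2$ preserves $CA$, the complement of $CA$, and the value of $\lambda$. For closed $S\subset B$, let $P_S=Z_2\cap(A*S)$. Then
\begin{equation}\label{pages}
A=Z_1*A'\qquad\text{and}\qquad A*S=Z_1*P_S.
\end{equation}
We call $P_b=P_{\{b\}}$ the \emph{page} over $b$. The pages are compact, each properly contains $A'$, and $gP_b=P_{gb}$ for $g\in G_0$.

Our goal is to show that $A'$ is empty. From here on the base point $x$ lies in $X_2$. The group $G_0$ acts cocompactly on $X_2$, though perhaps not properly.

\begin{lemma}\label{book}
The pages have the following properties.
\begin{enumerate}
\item For each $b\in B$, every point of $A'$ is a limit of points of $P_b\setminus A'$.
\item If $b_i\to b$, then every point of $P_b$ is a limit of points $z_i\in P_{b_i}$.
\item Let $u\in\rH^*(B)$, let $g_i\in G_0$ satisfy $g_ix\to p\in Z_2\setminus A'$, and let $U$ be a neighborhood of $\lambda(p)$. Then for all large $i$, the set $g_iS$ meets $U$ whenever $S\subset B$ is closed and $u|_S\ne0$.
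\end{enumerate}
\end{lemma}

\begin{proof}
The analogues of (1) and (2) for the sets $A*\{b\}$ are clear. Project them to $CZ_2$.

Suppose (3) fails. After passing to a subsequence, there are closed sets $S_i$ with $u|_{S_i}\ne0$ and $g_iS_i\cap U=\varnothing$. Take $v\ne0$ in $\rH^*(A)$. The class $v\otimes u\in\rH^*(Z)$ is nonzero on each $A*S_i$. Fix $x_1\in X_1$. By Lemma~\ref{rays} there is $R$, independent of $i$, such that some ray from $(x_1,g_i^{-1}x)$ to $A*S_i$ meets $N_R((x_1,x))$.

For large $i$, its projection to $X_2$ is a ray from $g_i^{-1}x$ that meets $N_R(x)$, and by \eqref{pages} it ends at a point $z_i\in P_{S_i}$. Therefore $g_iz_i\to p$. For large $i$ we get $g_iz_i\notin A'$ and $\lambda(g_iz_i)\in g_iS_i\cap U$, a contradiction.
\end{proof}

The next lemma is where the topology produces a bound on angles.

\begin{lemma}\label{transfer}
If there is a $G_0$--equivariant Borel map $\varphi\colon B\to Z_2$, then $A'=\varnothing$.
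\end{lemma}

\begin{proof}
The restriction of $\varphi$ to some dense $G_\delta$ set $B_0\subset B$ is continuous \cite[8.38]{Kechris}. Since $G_0$ is countable, we may take $B_0$ invariant. Fix $b\in B_0$ and let $p\in P_b\setminus A'$. Choose $g_i\in G_0$ with $g_ix\to p$ and with $g_i^{-1}x$ converging to some $n\in Z_2$.

Let $b'\in B_0$, and let $U$ and $U'$ be open neighborhoods of $b$ and $b'$. Since $U'$ contains an essential set, Lemma~\ref{book}(3) shows that $U'\cap g_i^{-1}U$ is nonempty for large $i$. Being open, it then meets $B_0$. So there are points $b_i\in B_0$ with $b_i\to b'$ and $g_ib_i\to b$. Consequently $\varphi(b_i)\to\varphi(b')$ and $g_i\varphi(b_i)\to\varphi(b)$, and Lemma~\ref{pi} gives
\[
\angle(n,\varphi(b'))\le\pi-\angle(p,\varphi(b))\qquad\text{for all } b'\in B_0 .
\]
The invariant set $\varphi(B_0)$ has radius greater than $\pi/2$ by Theorem~\ref{ricks}. Hence $\angle(p,\varphi(b))<\pi/2$.

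This holds for every $p\in P_b\setminus A'$. By Lemma~\ref{book}(1) and semicontinuity, every point of $A'$ is within $\pi/2$ of $\varphi(b)$. As $A'$ is invariant, a second use of Theorem~\ref{ricks} shows that it is empty.
\end{proof}

\begin{lemma}\label{cancel}
Let $E$ be a finite dimensional cone with $H_c^*(E)\ne0$, and let $F$ be a compactum. If $E\times CF$ is homeomorphic to $E\times[0,\infty)$, then $F$ is a point.
\end{lemma}

\begin{proof}
The K\"unneth formula gives $H_c^*(CF)=0$, so $F$ is nonempty and connected. Additivity of dimension gives $\dim_\F CF=1$, so $\dim_\F F=0$. A connected compactum of dimension zero over $\F$ is a point.
\end{proof}

\begin{thm}\label{main}
Suppose $G$ acts geometrically on a CAT(0) space $X$ and $\bd X=A*B$, where $A$ is a nonempty compactum. Assume that either
\begin{enumerate}
\item[(a)] $B$ is a Cantor set, or
\item[(b)] $B$ is locally essential and $A$ has only finitely many universal points.
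\end{enumerate}
Then the subspace $X'$ of Theorem~\ref{structure} splits as $X_1\times X_2$, where $X_2$ is one of its irreducible factors, $\bd X_1=A$, and $\bd X_2$ is homeomorphic to $B$. The Tits boundary of $X$ is the spherical join of those of $X_1$ and $X_2$. If $X$ is geodesically complete, then $X=X_1\times X_2$.
\end{thm}

\begin{proof}
In both cases $B$ is locally essential, so the preceding lemmas apply. We claim that $A'=\varnothing$. In case (a) this is Lemma~\ref{key}, which we prove below.

In case (b), let $M$ be the set of universal points of $A$. By Lemma~\ref{order}, $M$ is also the set of universal points of $Z$. It is finite and $G$--invariant, so it lies in $\bd\R^e$ by Theorem~\ref{structure}(3). Conversely, every point of $\bd\R^e$ is universal. Thus $CM=\R^e\subset CZ_1$.

For $b\in B$ we compute the set $\{z\in CZ: z\preceq b\}$ in two ways. In $CA\times CB$ it is the closed set $CM\times C\{b\}$. In $CZ_1\times CZ_2$ it is $CM\times CF_b$, where $F_b=\{z\in Z_2: z\preceq b\}$; here we use Lemma~\ref{locate}. By Lemma~\ref{cancel}, $F_b$ is a single point $\varphi(b)$. The map $\varphi$ is equivariant because it is defined by the preorder. It is continuous because $\varphi(b)$ is the $Z_2$--coordinate of $b$. Lemma~\ref{transfer} now gives $A'=\varnothing$.

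With the claim proved, \eqref{pages} shows that $A=Z_1$ and $CA\times C\{b\}=CA\times CP_b$. By Lemma~\ref{cancel}, each page is a single point. So $\lambda\colon Z_2\to B$ is a continuous bijection of compacta, hence a homeomorphism. The remaining assertions follow from the splitting and Theorem~\ref{structure}(2).
\end{proof}

It remains to handle the Cantor set. Here $B$ need not be invariant as a subset of $Z$. For example, when $A$ is a sphere, homeomorphisms of $Z$ can move $B$ around inside the sets $A*\{b\}$. We must therefore use the geometry of $X_2$ to attach a point at infinity to each page. The greedy construction in Step 3 is modeled on Novikoff's proof of the perceptron convergence theorem \cite{Novikoff}.

\begin{lemma}\label{key}
If $B$ is a Cantor set, then $A'=\varnothing$.
\end{lemma}

\begin{proof}
Suppose $A'\neq\varnothing$. We will construct an equivariant Borel map $B\to Z_2$, which contradicts Lemma~\ref{transfer}.

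\smallskip
\emph{Step 1. Some page has radius less than $\pi$.}
Choose $n\in Z_2\setminus A'$. By compactness and semicontinuity, $r=\min_{a\in A'}\angle(n,a)$ is positive. Put $\theta=\pi-r$ and
\[
\mathcal R=\{(c,b)\in Z_2\times B:\ \angle(c,z)\le\theta\text{ for all } z\in P_b\}.
\]
This set is invariant, and it is closed by Lemma~\ref{book}(2). We show that it is nonempty.

Fix $\beta\ne\lambda(n)$ in $B$. A Tits geodesic from $n$ of length less than $r$ avoids $A'$. Since $B$ is totally disconnected, $\lambda$ is constant along it. Hence every point of $P_\beta$ is at distance at least $r$ from $n$. Choose $g_i\in G_0$ with $g_i^{-1}x\to n$, and pass to a subsequence so that $g_ix\to c$ and $g_i\beta\to b$. By Lemma~\ref{book}(2), any $z\in P_b$ is a limit of points $g_iz_i$ with $z_i\in P_\beta$. Applying Lemma~\ref{pi} to a convergent subsequence of $(z_i)$ gives $\angle(c,z)\le\theta$. So $(c,b)\in\mathcal R$.

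Write $\mathcal R_b=\{c:(c,b)\in\mathcal R\}$.

\smallskip
\emph{Step 2. Broken geodesics directed at $\mathcal R_b$ go to infinity.}
Choose $D$ so that the balls $N_D(gx)$, $g\in G_0$, cover $X_2$, and fix a metric $\rho$ on $B$. Let $\mathcal T$ be the set of pairs $(n,b)$ for which some geodesic line meeting $\overline{N_D(x)}$ runs from $n$ to a point of $\mathcal R_b$. This set is compact. The ends of a line make angle $\pi>\theta$, so $n\notin P_b$ for $(n,b)\in\mathcal T$. That is, $n\notin A'$ and $\lambda(n)\ne b$.

We can therefore choose $\varepsilon>0$ so that $\rho(\lambda(n),b)>2\varepsilon$ on $\mathcal T$, and so that $B$ is not covered by two open $\varepsilon$--balls. For $g\in G_0$ and $b\in B$ define
\[
O(g,b)=\{\beta\in B:\ \rho(g^{-1}\beta,g^{-1}b)\ge\varepsilon\}.
\]
Note that $O(hg,hb)=hO(g,b)$. We claim that there is $\ell>0$ with the following property.
\begin{quote}
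$(*)$\quad Let $c\in\mathcal R_b$ and $y\in X_2$, and let $y'$ be the point at distance $\ell$ from $y$ on the ray from $y$ to $c$. If $y\in N_D(gx)$ and $y'\in N_D(g'x)$, then $O(g,b)\subsetneq O(g',b)$.
\end{quote}

Suppose not, and take a counterexample $c_i,b_i,y_i,y_i',g_i,g_i'$ for each $\ell=i$. After translating we may assume $g_i'=1$. Passing to a subsequence, $(c_i,b_i)\to(c,b)\in\mathcal R$ and the rays converge to a line from some point $n$ to $c$. Then $(n,b)\in\mathcal T$ and $g_ix\to n$. Let $U$ be the open $\varepsilon$--ball about $\lambda(n)$. For large $i$ we have $\rho(\lambda(n),b_i)>2\varepsilon$, so $b_i\notin U$ and $U\subset O(1,b_i)$. This inclusion is strict, because two $\varepsilon$--balls do not cover $B$.

Partition $B$ into finitely many clopen pieces of diameter less than $\varepsilon$, and apply Lemma~\ref{book}(3) to their indicator functions. For large $i$, of any two points in different pieces, at least one is carried into $U$ by $g_i$. If $\beta\in O(g_i,b_i)$, then $g_i^{-1}\beta$ and $g_i^{-1}b_i$ lie in different pieces. Since $b_i\notin U$, we get $\beta\in U$. Thus $O(g_i,b_i)\subset U\subsetneq O(1,b_i)$, contrary to our choice. This proves $(*)$.

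Now fix $b$, and let $y_0,y_1,\dots$ be any sequence in which $y_{k+1}$ is at distance $\ell$ from $y_k$ on a ray from $y_k$ to a point of $\mathcal R_b$. Since $X_2$ is proper, there is a subset $\Gamma\subset G_0$ such that the balls $N_D(gx)$, $g\in\Gamma$, cover $X_2$ and each bounded set meets them for only finitely many $g\in\Gamma$. Choose $g_k\in\Gamma$ with $y_k\in N_D(g_kx)$. By $(*)$ the sets $O(g_k,b)$ strictly increase, so the $g_k$ are distinct. Hence $d(x,y_k)\to\infty$.

\smallskip
\emph{Step 3. A canonical point for each nonempty $\mathcal R_b$.}
For $S\subset Z_2$ let
\[
S^\circ=\{\xi\in Z_2:\ \angle(\xi,s)\le\pi/2\text{ for all } s\in S\}.
\]
Suppose $S=\mathcal R_b$ is nonempty. We show that $K_b=S^\circ\cap S^{\circ\circ}$ is nonempty.

Put $y_0=x$. Given $y_k$, choose $c_k\in S$ maximizing $h_c(y_k)$ over $c\in S$. Let $\gamma$ be the ray from $y_k$ to $c_k$, and put $y_{k+1}=\gamma(\ell)$. By the CAT(0) inequality the function $t\mapsto d(x,\gamma(t))^2-t^2$ is convex, and its asymptotic slope is $-2h_{c_k}(y_k)$. Therefore
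\[
d(x,y_{k+1})^2\le d(x,y_k)^2+\ell^2-2\ell\,h_{c_k}(y_k).
\]
By Step 2, the distance from $x$ increases for infinitely many $k$. For each such $k$ we have $h_c(y_k)\le\ell/2$ for all $c\in S$. Let $\xi\in Z_2$ be a limit of these $y_k$. By convexity each $h_c$, $c\in S$, is at most $\ell/2$ on the ray from $x$ to $\xi$. So $\xi\in S^\circ$.

If $\eta\in S^\circ$, then $h_\eta$ is nonincreasing along every ray that ends in $S$. Thus $h_\eta(y_k)\le0$ for all $k$, and the same reasoning gives $\angle(\eta,\xi)\le\pi/2$. So $\xi\in S^{\circ\circ}$, and $K_b\ne\varnothing$.

The set $K_b$ is closed and convex, and its diameter is at most $\pi/2$. By Theorem~\ref{center} it has a unique circumcenter $\varphi(b)$.

\smallskip
\emph{Step 4. Conclusion.}
The map $\varphi$ is equivariant. Its domain is the projection of $\mathcal R$ to $B$, which is nonempty, closed and invariant. The domain is not a single point, because $G_0$ has no fixed point in $Z_2$. It is therefore essential in $B$. By Lemma~\ref{book}(3) it meets every nonempty open subset of $B$, so it is all of $B$.

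To see that $\varphi$ is Borel, give the set of closed subsets of $Z_2$ its usual compact metrizable topology. The set-valued maps
\[
b\mapsto\mathcal R_b,\qquad (S,S')\mapsto S\cap S',\qquad (S,t)\mapsto\{\xi:\angle(\xi,s)\le t\text{ for all } s\in S\}
\]
have closed graphs, so they are upper semicontinuous and hence Borel. The function $\rad$ is lower semicontinuous. The map $b\mapsto\{\varphi(b)\}$ is obtained by composing these maps, so $\varphi$ is Borel.
\end{proof}

\begin{corollary}\label{many}
Suppose $G$ acts geometrically on $X$ and $\bd X=A*B_1*\dots*B_m$, where $m\ge1$, the $B_j$ are locally essential, and $A$ is a possibly empty compactum. Assume that all the $B_j$ are Cantor sets, or that $A$ has only finitely many universal points. Then $X'=X_0\times X_1\times\dots\times X_m$, with $\bd X_0=A$ and $\bd X_j$ homeomorphic to $B_j$ for $j\geq1$. A subgroup of finite index in $G$ preserves each factor.
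\end{corollary}

\begin{proof}
If $m=1$ and $A$ is empty, there is nothing to prove. Otherwise let $A_j$ be the join of $A$ with the $B_i$ for $i\ne j$. By Lemma~\ref{order}, it has the same universal points as $A$. Theorem~\ref{main} gives an irreducible factor $X_j$ of $X'$, with boundary homeomorphic to $B_j$, whose complementary factor has boundary $A_j$. The sets $A_j$ are distinct, so the factors $X_j$ are distinct. The product $X_0$ of the remaining factors has boundary $\bigcap_jA_j=A$.
\end{proof}

For instance, if $\bd X$ is a join of Menger curves and Sierpinski carpets, or the suspension of such a join, then $X'$ has one factor for each of them.

\section{Group theory consequences}

\begin{thm}\label{group}
Suppose $G$ acts geometrically on a CAT(0) space whose boundary is the join of $m\ge1$ Cantor sets with a compactum $A$, possibly empty. Then a subgroup of finite index in $G$ acts geometrically on $X_0\times T_1\times\dots\times T_m$, where the $T_j$ are locally finite trees and $X_0$ is a CAT(0) space with boundary $A$. Moreover, a subgroup of $G$ acts geometrically on $X_0$.
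\end{thm}

\begin{proof}
Take the splitting of Corollary~\ref{many}, and a subgroup $G_0$ of finite index that preserves its factors. For $j\ge1$, the space $X_j$ is proper and cocompact. It contains no flat plane, because its boundary contains no circle. By the Flat Plane Theorem \cite[III.H.1.5]{BH} it is Gromov hyperbolic.

So $\Isom(X_j)$ is a compactly generated, locally compact hyperbolic group whose boundary is a Cantor set. Such a group acts continuously, properly and cocompactly on a locally finite tree $T_j$; see \cite{Cornulier}. The map $G_0\to\prod_{j=0}^m\Isom(X_j)$ has finite kernel and discrete cocompact image. This product of groups acts properly and cocompactly on $X_0\times T_1\times\dots\times T_m$, so $G_0$ acts geometrically there.

Finally, the vertices of $T_1\times\dots\times T_m$ form a locally finite invariant set. The stabilizer in $G_0$ of one such vertex therefore acts geometrically on $X_0$.
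\end{proof}

When $A$ is empty, $X_0$ is a point. So a CAT(0) group whose boundary is a join of $m$ Cantor sets virtually acts geometrically on a product of $m$ trees.

\begin{remark}
For the suspension of a Cantor set, Ruane \cite{Ruane} also shows that $G$ is virtually the product of a free group with $\mathbb Z$. There is no such algebraic splitting in general. The simple groups of Burger and Mozes \cite{BM} act geometrically on products of two trees.
\end{remark}

Following \cite{CS}, call a compactum \emph{Tits rigid} if any two boundaries of CAT(0) groups that are homeomorphic to it are related by a homeomorphism which is also an isometry of the Tits metrics.

\begin{corollary}\label{tits}
If $A$ is Tits rigid or empty, then the join of $A$ with finitely many Cantor sets is Tits rigid. In particular, every finite join of Cantor sets is Tits rigid, and so is its suspension.
\end{corollary}

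\begin{proof}
Split two spaces with this boundary as in Corollary~\ref{many}. By Theorem~\ref{group} the two factors $X_0$ admit geometric actions, so their boundaries are related by a map of the required kind. The other factors are hyperbolic, so distinct points of their boundaries make angle $\pi$, and any homeomorphism between two of these Cantor sets preserves angles. Take the join of these maps. For the last statement, note that the two point space is Tits rigid.
\end{proof}

The circle is not Tits rigid, but the ambiguity it causes can be described exactly.

\begin{corollary}
If the boundary is the join of a circle with $m\geq1$ Cantor sets, then $X_0$ is isometric to the Euclidean plane or quasi-isometric to $\mathbb H^2$. Exactly two Tits boundaries occur for each $m$.
\end{corollary}

\begin{proof}
If $X_0$ contains a flat plane, then the boundary of that plane is the whole circle $\bd X_0$, and $X_0$ equals the plane by Theorem~\ref{structure}(2). Otherwise, by Theorem~\ref{group}, a hyperbolic group with circle boundary acts geometrically on $X_0$. As in the circle theorem of \cite{Ruane}, $X_0$ is then quasi-isometric to $\mathbb H^2$, and its Tits boundary is discrete. Both cases are realized by products of surface groups with free groups.
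\end{proof}

\end{document}
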